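\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\widehat{Q}}
\newcommand{\Flow}{\A_{\mathit{Flow}}}
\newcommand{\Desc}{\A_{\mathit{Desc}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Ranks, Lassos, and Size-Change Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fogarty and Vardi turned Ramsey-based complementation of B\"uchi automata into
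a containment test, and showed that the size-change termination algorithm of
Lee, Jones, and Ben-Amram is a special case of that test. Their proof, like its
known Ramsey-free variant, cuts an infinite word into infinitely many
equivalent blocks.

We give a proof that needs only one block. Rank the run DAG of a rejected word
by ordinals, and choose two levels such that no state has a smaller rank on the
later one. Repeating the block between them gives another rejected word,
because a rank cannot fall forever. The correctness of the containment test and
its specialization to size-change termination then follow directly from the
definitions.
\end{abstract}

\section{Introduction}

When a program and its specification are modelled by B\"uchi automata $\A$ and
$\B$, verifying the program means checking that $L(\A)\subseteq L(\B)$. The hard
part of justifying such a check is to show that it misses nothing. An algorithm
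examines finitely many objects, while a counterexample may be any infinite
word.

B\"uchi met this difficulty in 1962 with a \emph{covering lemma} \cite{Buc62}.
Call two finite words equivalent if they have the same effect on $\B$. By
Ramsey's theorem, every infinite word consists of a prefix followed by
infinitely many equivalent blocks. In 1987 Sistla, Vardi, and Wolper used the
lemma to build a complement automaton of size $2^{O(n^2)}$ \cite{SVW87}. The
lemma can also be proved without Ramsey's theorem, through McNaughton's relation
of merging positions \cite{McN66,Tho90}; Tsay and Vardi give a recent account
\cite{TV26}. A second line of work, due to Klarlund \cite{Kla91} and to
Kupferman and Vardi \cite{KV01}, certifies rejection by ranking the DAG of all
runs, and builds an automaton that guesses the ranks.

In termination analysis, Lee, Jones, and Ben-Amram introduced size-change
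termination (SCT) in 2001, with a decision procedure now known as the LJB
algorithm \cite{LJB01}. They too relied on Ramsey's theorem, which Frittaion,
Steila, and Yokoyama later replaced by a weaker statement about monochromatic
triangles \cite{FSY16}. Fogarty and Vardi connected the two subjects
\cite{FV12}. Their main result has three parts.
\begin{enumerate}
\item A \emph{double-graph search}, derived from the construction of Sistla et
al., decides containment of B\"uchi automata (Theorem~\ref{thm:double} below).
\item For strongly suffix closed languages, a \emph{single-graph search} is
enough (Theorem~\ref{thm:single}).
\item The LJB algorithm is the single-graph search, specialized to the automata
of an SCT problem (Theorem~\ref{thm:ljb}).
\end{enumerate}

This paper proves all three parts without the covering lemma and without a
complement automaton. The one substantial step is Lemma~\ref{lem:key}, which
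turns a rejected word into an ultimately periodic rejected word. Its proof
combines two old tools: ranks on the run DAG, as in \cite{Kla91,KV01} (for
ordinal ranks see also \cite{Cle11}), and the subsequence argument for Dickson's
lemma \cite{Dic13}. We have not seen this combination before, although
well-quasi-order arguments are familiar in termination analysis \cite{VCW12}.
The fact that ultimately periodic counterexamples suffice is classical
\cite{Buc62,CNP94}, and has served as the starting point for containment
algorithms \cite{DGPR21}. Our treatment of finite words is the standard one from
semigroup theory \cite{PP04}.

Section~\ref{sec:prelim} defines the three algorithms, Section~\ref{sec:main}
contains the proof, and Section~\ref{sec:concl} compares it with earlier ones.
The experiments in \cite{FV12} and the study of reverse determinism that they
prompted are a separate subject, which we do not treat.

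\section{Preliminaries}\label{sec:prelim}

The algorithms and automata in this section are those of \cite{FV12,LJB01}, in
lighter notation. Let $\B=\tup{\Sigma,Q_\B,Q^{in}_\B,\rho_\B,F_\B}$ be a
nondeterministic B\"uchi automaton. A \emph{path} on
$u=\sigma_0\dots\sigma_{m-1}$ is a sequence of states $q_0\dots q_m$ with
$q_{i+1}\in\rho_\B(q_i,\sigma_i)$. It is \emph{accepting} if it meets $F_\B$,
possibly at an endpoint. We write $q\step{u}r$ if there is a path from $q$ to
$r$ on $u$. A \emph{run} is an infinite path from an initial state, and $L(\B)$
consists of the words with a run that meets $F_\B$ infinitely often. For
$w=\sigma_0\sigma_1\dots$ we put $w[i,j)=\sigma_i\dots\sigma_{j-1}$.

We use two basic facts about ordinals. Every nonempty set of ordinals has a
least element. And if a relation $\succ$ on a set has no infinite chain
$x_0\succ x_1\succ\cdots$, then each element $x$ has a \emph{rank}, defined
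recursively as the least ordinal greater than the ranks of all $y$ with
$x\succ y$.

\subsection{Graphs and Supergraphs}

A \emph{graph} from $X$ to $Y$ is a set of labeled arcs
$\tup{x,a,y}\in X\times\{0,1\}\times Y$, with at most one arc for each pair
$x,y$. A \emph{$1$-loop} is an arc $\tup{x,1,x}$. The \emph{composition} $g;h$
has an arc from $x$ to $z$ iff there are arcs $\tup{x,a,y}\in g$ and
$\tup{y,b,z}\in h$. Its label is $1$ iff these can be chosen with $a=1$ or
$b=1$. A graph $g$ is \emph{idempotent} if $g;g=g$.

Fix B\"uchi automata $\A$ and $\B$ over $\Sigma$. For $u\in\Sigma^+$, let $[u]$
be the graph on $Q_\B$ that has an arc from $q$ to $r$ iff $q\step{u}r$ in $\B$,
labeled $1$ iff some such path is accepting. A path on $uv$ is a path on $u$
followed by a path on $v$, and it is accepting iff one of the two is. Hence
\begin{equation}\label{eq:hom}
[uv]=[u];[v].
\end{equation}

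\begin{lemma}\label{lem:power}
For each $v\in\Sigma^+$ there is $k\ge1$ such that $[v^k]$ is idempotent.
\end{lemma}
\begin{proof}
There are finitely many graphs, so $[v^m]=[v^{m+d}]$ for some $m,d\ge1$. By
\eqref{eq:hom}, $[v^n]=[v^{n+d}]$ for all $n\ge m$. Take $k=md$.
\end{proof}

A \emph{supergraph} is a triple $\tup{p,g,s}$, where $p,s\in Q_\A$ and $g$ is a
graph on $Q_\B$. Triples with matching ends compose by
$\tup{p,g,s};\tup{s,h,t}=\tup{p,(g;h),t}$. The \emph{initial} supergraphs are
the $\tup{p,[\sigma],s}$ with $\sigma\in\Sigma$ and $s\in\rho_\A(p,\sigma)$. By
\eqref{eq:hom}, their closure under composition is the finite set
\begin{equation}\label{eq:closure}
\Cl=\{\tup{p,[u],s}\mid u\in\Sigma^+,\ p\step{u}s\text{ in }\A\}.
\end{equation}

\begin{definition}\label{def:fail}
A pair $\tup{p,g,s},\tup{s,h,s}\in\Cl$ is \emph{proper} if $p\in Q^{in}_\A$,
$s\in F_\A$, $g;h=g$, and $h;h=h$. It is a \emph{failing pair} if, in addition,
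no arc of $g$ leads from $Q^{in}_\B$ to a state that has a $1$-loop in $h$. A
\emph{failing supergraph} is an element $\tup{s,h,s}\in\Cl$ such that
$s\in F_\A$ and $h$ is idempotent with no $1$-loop.
\end{definition}

Both searches compute $\Cl$. The \emph{double-graph search} answers ``not
contained'' iff it finds a failing pair, and the \emph{single-graph search} iff
it finds a failing supergraph.\footnote{The pseudocode in \cite{FV12} tests each
composition as it is formed. This gives the same answers, here and for the LJB
algorithm, since an idempotent is its own square.}

\subsection{Size-Change Termination}

An \emph{SCT problem} $\tup{H,P,C,\G}$ has a finite set $H$ of functions, a
finite set $P(f)$ of parameters for each function, and a finite set $C$ of calls
$c:f\to f'$. Each call carries a graph $G_c$ from $P(f)$ to $P(f')$, and $\G$ is
the set of \emph{size-change graphs} $\tup{f,G_c,f'}$. A word over $C$ in which
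each call starts where the previous one ends is a \emph{call path} if it is
finite and nonempty, and a \emph{call sequence} if it is infinite. A
\emph{thread} in $c_0c_1\dots$ is a sequence of arcs
$\tup{x_i,a_{i+1},x_{i+1}}\in G_{c_i}$ for consecutive indices $i$, starting at
any index. The problem is \emph{size-change terminating} if each call sequence
has a thread in which the label $1$ occurs infinitely often.

For a call path $u$, let $G_u$ have an arc from $x$ to $y$ iff some thread
spanning all of $u$ leads from $x$ to $y$, labeled $1$ iff some such thread uses
the label $1$. Cutting threads in two gives $G_{uv}=G_u;G_v$, so the closure of
$\G$ under composition is
\begin{equation}\label{eq:S}
S=\{\tup{f,G_u,f'}\mid u\text{ is a call path from }f\text{ to }f'\}.
\end{equation}
Call $\tup{f,G,f}\in S$ \emph{failing} if $G$ is idempotent with no $1$-loop.
The \emph{LJB algorithm} computes $S$ and answers ``not terminating'' iff it
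finds a failing element.

\begin{definition}\label{def:automata}
An SCT problem determines two automata over $C$, in both of which every state is
initial.
\begin{itemize}
\item $\Flow$ has state set $H$, and all its states are accepting. On a call
$c:f\to f'$ it moves from $f$ to $f'$.
\item $\Desc$ has the states in $H$, and a state $\tup{x,a}$ for each parameter
$x$ and each $a\in\{0,1\}$. Its accepting states are the $\tup{x,1}$. On a call
$c:f\to f'$ it may move from $f$ to $f'$, from $f$ to $\tup{y,0}$ for
$y\in P(f')$, and from $\tup{x,a}$ to $\tup{y,b}$ for $\tup{x,b,y}\in G_c$.
\end{itemize}
\end{definition}

\section{Size-Change Termination and Containment}\label{sec:main}

We first show that a counterexample to containment can be taken ultimately
periodic. The searches then have to be checked only on words $uv^\omega$.

\subsection{From Ranks to Lassos}

\begin{lemma}\label{lem:key}
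If $\B$ rejects $w$ and $D\subseteq\mathbb{N}$ is infinite, then $\B$ rejects
$w[0,i)\,w[i,j)^\omega$ for some $i<j$ in $D$.
\end{lemma}
\begin{proof}
The nodes of the run DAG are the pairs $\tup{q,i}$ such that $q$ is reachable
from $Q^{in}_\B$ on $w[0,i)$. For two nodes, put $\tup{q,i}\succ\tup{r,j}$ if
$i<j$ and there is an accepting path from $q$ to $r$ on $w[i,j)$. An infinite
$\succ$-chain would give an accepting run on $w$, so each node $\tup{q,i}$ has a
rank $\rk_i(q)$. If $\tup{q,i}$ is not a node, let $\rk_i(q)=\infty$, a value
above all ordinals. For $i<j$, any path on $w[i,j)$ from a node $\tup{q,i}$ to a
state $r$ satisfies
\begin{equation}\label{eq:rank}
\rk_j(r)\le\rk_i(q),\quad\text{strictly if the path is accepting.}
\end{equation}
Indeed, $\tup{r,j}$ is then a node, and $\tup{r,j}\succ y$ implies
$\tup{q,i}\succ y$. The strict case is the definition of rank.

Fix a state $q$, and keep only those $i\in D$ for which $\rk_i(q)\le\rk_j(q)$
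for all later $j\in D$. Infinitely many positions remain, since in each tail of
$D$ a position that minimizes $\rk_i(q)$ is kept. Do this for each state in
turn, and let $i<j$ be two surviving positions. Then $\rk_i(q)\le\rk_j(q)$ for
all $q$.

Let $u=w[0,i)$ and $v=w[i,j)$. Take any run on $uv^\omega$, and let $q_k$ be its
state after $uv^k$. We have $\rk_i(q_0)<\infty$, so induction on $k$ using
\eqref{eq:rank} gives
\[
\rk_i(q_{k+1})\ \le\ \rk_j(q_{k+1})\ \le\ \rk_i(q_k)\ <\ \infty .
\]
The middle inequality is strict whenever the run meets $F_\B$ on its way from
$q_k$ to $q_{k+1}$. A nonincreasing sequence of ordinals falls only finitely
often, so the run is not accepting.
\end{proof}

\begin{example}
Let $\B$ have an initial state $q$ that loops on $a$ and $b$, an accepting state
$r$ that loops on $b$, and a transition from $q$ to $r$ on $a$. It rejects
$w=ab\,ab^2ab^3\cdots$. For $i\ge1$, the rank $\rk_i(r)$ counts the $b$'s still
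to be read before the next $a$, and $\rk_i(q)=\omega$. The condition
$\rk_i(r)\le\rk_j(r)$ forces $w[i,j)$ to contain an $a$, and so $\B$ still
rejects when this block is repeated.
\end{example}

A \emph{lasso} of $\A$ is a diagram $p\step{u}s\step{v}s$ in $\A$ with
$p\in Q^{in}_\A$, $s\in F_\A$, and $u,v\in\Sigma^+$. Its \emph{word} is
$uv^\omega$, which belongs to $L(\A)$.

\begin{corollary}\label{cor:lasso}
$L(\A)\not\subseteq L(\B)$ iff $\B$ rejects the word of some lasso of $\A$.
\end{corollary}
\begin{proof}
If $w\in L(\A)\setminus L(\B)$, then some run of $\A$ on $w$ visits a fixed
$s\in F_\A$ at an infinite set $D$ of positive positions. Apply
Lemma~\ref{lem:key} to $w$ and $D$. The converse is immediate.
\end{proof}

\subsection{Containment with Supergraphs}

Call a lasso $p\step{u}s\step{v}s$ \emph{normal} if $[uv]=[u]$ and $[vv]=[v]$.
Any lasso can be made normal without changing its word: replace $u,v$ by
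$uv^k,v^k$, with $k$ from Lemma~\ref{lem:power}. By \eqref{eq:hom} and
\eqref{eq:closure}, the proper pairs are exactly the pairs
$\tup{p,[u],s},\tup{s,[v],s}$ that come from normal lassos. The next lemma is
the test of \cite{SVW87}, needed here for one word only.

\begin{lemma}\label{lem:test}
The pair of a normal lasso is failing iff $\B$ rejects the word of the lasso.
\end{lemma}
\begin{proof}
An arc of $[u]$ from an initial state to $r$ and a $1$-loop at $r$ in $[v]$ give
an accepting run on $uv^\omega$. Conversely, an accepting run on $uv^\omega$ is
in one and the same state $r$ after $uv^k$ for infinitely many $k$. Choose two
such exponents $k<l$ with a visit to $F_\B$ in between. Then $[uv^k]=[u]$ has an
arc from an initial state to $r$, and $[v^{l-k}]=[v]$ has a $1$-loop at $r$.
\end{proof}

\begin{theorem}\label{thm:double}
For all B\"uchi automata $\A$ and $\B$, we have $L(\A)\not\subseteq L(\B)$ iff
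$\Cl$ contains a failing pair. Thus the double-graph search decides containment.
\end{theorem}
\begin{proof}
Make the lasso in Corollary~\ref{cor:lasso} normal, and apply
Lemma~\ref{lem:test}.
\end{proof}

\subsection{Strong Suffix Closure}

The first member of a failing pair describes a prefix. Fogarty and Vardi
identified a condition under which it can be dropped.

\begin{definition}
A language $L_2$ is \emph{strongly suffix closed with respect to} $L_1$ if it
contains all suffixes of its words, and contains every word $uw\in L_1$ with
$u\in\Sigma^+$ and $w\in L_1\cap L_2$.
\end{definition}

\begin{theorem}\label{thm:single}
Suppose that all states of $\A$ are initial, all states of $\B$ are reachable,
and $L(\B)$ is strongly suffix closed with respect to $L(\A)$. Then
$L(\A)\not\subseteq L(\B)$ iff $\Cl$ contains a failing supergraph. Thus the
single-graph search decides containment.
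\end{theorem}
\begin{proof}
Since all states of $\A$ are initial, a failing supergraph forms a failing pair
with itself, and Theorem~\ref{thm:double} refutes containment.

Conversely, if $L(\A)\not\subseteq L(\B)$, take a normal lasso
$p\step{u}s\step{v}s$ whose word $\B$ rejects. Suppose that $[v]$ has a $1$-loop
at $r$. If $z$ is a word on which $\B$ can reach $r$, then $\B$ accepts
$zv^\omega$, and hence its suffix $v^\omega$. Both $v^\omega$ and $uv^\omega$
lie in $L(\A)$, the former because $s$ is initial. Strong suffix closure now
gives $uv^\omega\in L(\B)$, a contradiction. So $\tup{s,[v],s}$ is failing.
\end{proof}

\subsection{From Containment to Size-Change Termination}

Fix an SCT problem, and let $\A=\Flow$ and $\B=\Desc$. By \eqref{eq:closure},
$\Cl$ consists of the triples $\tup{f,[u],f'}$ with $u$ a call path from $f$ to
$f'$. In view of \eqref{eq:S}, it remains to recover $G_u$ from $[u]$.

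\begin{definition}
The \emph{simplification} $\pi\tup{f,g,f'}$ of a supergraph is $\tup{f,G,f'}$,
where $G$ has an arc from $x\in P(f)$ to $y\in P(f')$ iff $g$ has an arc from
$\tup{x,0}$ to $\tup{y,0}$ or to $\tup{y,1}$. The label is $1$ iff one of these
arcs of $g$ has label $1$.\footnote{Read literally, the definition in
\cite{FV12} also retains the arcs leaving $\tup{x,1}$. That state is accepting,
so all those arcs have label $1$, even when they come from a $0$-labeled arc of
$G_c$. Reading arcs from $\tup{x,0}$ alone gives the intended correspondence.}
\end{definition}

\begin{lemma}\label{lem:threads}
If $u$ is a call path from $f$ to $f'$, then $\pi\tup{f,[u],f'}=\tup{f,G_u,f'}$.
If moreover $f=f'$, then $[u]$ has a $1$-loop iff $G_u$ has one.
\end{lemma}
\begin{proof}
The paths of $\Desc$ on $u$ that start outside $H$ are the sequences
$\tup{x_0,a_0}\dots\tup{x_m,a_m}$ in which $a_0$ is arbitrary and
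$\tup{x_0,a_1,x_1},\dots,\tup{x_{m-1},a_m,x_m}$ is a thread spanning $u$. Such a
path is accepting iff some $a_i$ is $1$. Taking $a_0=0$ proves the first claim.

A closed accepting path starts outside $H$, since $H$ has no accepting state and
cannot be re-entered. Being closed means that $x_0=x_m$ and $a_0=a_m$. So closed
accepting paths correspond exactly to spanning threads that return to their
first parameter and use the label $1$. This proves the second claim.
\end{proof}

\begin{theorem}\label{thm:ljb}
The following hold for every SCT problem.
\begin{enumerate}
\item The problem is size-change terminating iff $L(\Flow)\subseteq L(\Desc)$,
and these automata satisfy the hypotheses of Theorem~\ref{thm:single}.
\item The map $\pi$ sends the initial supergraphs onto $\G$, preserves
composition on $\Cl$, and sends $\Cl$ onto $S$.
\item The map $\pi$ sends the failing supergraphs onto the failing elements of
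$S$.
\end{enumerate}
Hence the LJB algorithm is the single-graph search on $\Flow$ and $\Desc$ with
each supergraph replaced by its simplification, and it decides size-change
termination.
\end{theorem}
\begin{proof}
(1) The automaton $\Flow$ accepts exactly the call sequences. On a call
sequence, an accepting run of $\Desc$ eventually stays outside $H$, where it
traces a thread with infinitely many $1$'s. Conversely, if such a thread starts
at parameter $x$ and index $i$, a run can stay in $H$ at positions before $i$,
be in $\tup{x,0}$ at position $i$, and then follow the thread. This proves the
equivalence. All states of both automata are initial, so all are reachable and
$L(\Desc)$ is closed under suffixes. Finally, if $uw$ is a call sequence, a
thread in $w$ is also a thread in $uw$. This gives strong suffix closure.

(2) By Lemma~\ref{lem:threads}, $\pi$ replaces $[u]$ by $G_u$. Single calls give
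$\G$, arbitrary call paths give $S$, and composition on both sides is
concatenation of call paths.

(3) The image of a failing supergraph is idempotent by (2), and has no $1$-loop
by Lemma~\ref{lem:threads}. Conversely, let $\tup{f,G_u,f}$ be failing, and
choose $k$ with $[u^k]$ idempotent. As $G_u$ is idempotent, $G_{u^k}=G_u$. By
Lemma~\ref{lem:threads}, $\tup{f,[u^k],f}$ is a failing supergraph with image
$\tup{f,G_u,f}$.

So $\pi$ carries the starting set, the operation, and the counterexamples of the
single-graph search to those of the LJB algorithm. The two give the same answer,
which is correct by (1) and Theorem~\ref{thm:single}.
\end{proof}

\subsection{Recovering the Complementation Construction}

The proof of the main result is complete. We add that the covering lemma, which
it bypassed, follows from the same argument. Let $L\tup{p,g,s}$ be the set of
words $u\in\Sigma^+$ with $p\step{u}s$ in $\A$ and $[u]=g$. It is regular by
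\eqref{eq:hom}. The \emph{language} of a proper pair is
$L\tup{p,g,s}\cdot L\tup{s,h,s}^\omega$.

\begin{corollary}
The languages of the proper pairs have union $L(\A)$, and those of the failing
pairs have union $L(\A)\setminus L(\B)$.
\end{corollary}
\begin{proof}
The first union lies in $L(\A)$, and contains the word of every lasso because
lassos can be made normal. Like any finite union of languages $XY^\omega$ with
$X,Y\subseteq\Sigma^+$ regular, it is accepted by a B\"uchi automaton
\cite{Tho90}. Corollary~\ref{cor:lasso}, with that automaton in place of $\B$,
shows that the union is all of $L(\A)$.

If $[v_1]=[v_2]=\cdots$, then $\B$ accepts $uv_1v_2\cdots$ iff it accepts
$uv_1^\omega$, since paths can be exchanged block by block. By
Lemma~\ref{lem:test}, the language of a proper pair is therefore disjoint from
$L(\B)$ if the pair is failing, and contained in $L(\B)$ otherwise.
\end{proof}

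When $\A$ is the one-state automaton for $\Sigma^\omega$, this is the
description of the complement of $L(\B)$ used in \cite{Buc62,SVW87}.

\section{Conclusion}\label{sec:concl}

We have derived the theorem of Fogarty and Vardi from one descent argument,
Lemma~\ref{lem:key}. The original proof applies Ramsey's theorem to obtain a
covering lemma for supergraphs, develops a calculus of their languages, and
quotes the correctness of the LJB algorithm from \cite{LJB01}. None of these is
used here, and the correctness of the LJB algorithm is among our conclusions.

The simplest earlier alternative we know is the merging proof of the covering
lemma \cite{Tho90,TV26}. On top of the equivalence on words, it builds a second
equivalence, on positions, and shows that it has finite index. It then passes to
subsequences for four different reasons: to equalize prefixes, to stay in one
merging class, to equalize the segments from the first position, and to leave
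time for merging. Lemma~\ref{lem:key} uses neither equivalence and produces no
infinite factorization. It has a single selection rule, taking a minimum, which
it applies once per state. One could also obtain Corollary~\ref{cor:lasso} from
rank-based complementation \cite{KV01}. That requires bounding the ranks and
tracking progress with an extra set of states, so that a configuration repeats
exactly. The observation behind our proof is that no repetition is needed. Two
\emph{comparable} levels suffice, and the ordinary rank of a well-founded
relation supplies them with no bound at all.

The simplification concerns the proof alone. The algorithms and their complexity
are unchanged, and we do not claim weaker logical assumptions. Indeed, Lichter
and Smolka showed that B\"uchi's factorization principle is constructively
equivalent to the statement that B\"uchi languages are determined by their
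ultimately periodic words \cite{LS18}.

\end{document}
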